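\documentclass[a4paper,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\LIP}{LIP}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\gr}{gr}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\res}{\mathbin{\llcorner}}

\begin{document}
\title[Pushforward of currents on metric spaces]{Pushforward of currents under Sobolev maps between arbitrary metric spaces}
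\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{graph, integral current, normal current, pushforward, quasiregular, Sobolev, upper gradient}
\subjclass[2020]{Primary: 46E36. Secondary: 30C65, 30L10, 49Q15}

\begin{abstract}
We prove that a Sobolev map on an arbitrary metric measure space pushes forward almost every normal current, compatibly with boundary, mass and integrality. No doubling condition or Poincar\'e inequality is assumed. This extends a theorem of Ikonen for Riemannian domains.

The result follows from a criterion for individual currents. If a map has an upper gradient that is $k$-integrable for the mass of a normal $k$-current, then it pushes the current forward if and only if it pushes the boundary forward. The resulting integrability conditions are optimal on every complete separable space.

As applications, we obtain modulus inequalities for currents under quasiconformal maps and a sharp energy decay for quasiregular curves defined on integral currents.
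\end{abstract}

\maketitle

\section{Introduction}

\subsection{Pushforward and Sobolev maps}
Lipschitz maps act on the normal currents $\bN_k(X)$ and the integral currents $\bI_k(X)$ of Ambrosio and Kirchheim \cite{AK} by a pushforward that commutes with the boundary. Ikonen \cite[Theorems 1.1 and 4.1]{Iko} extended this action to maps $f\in W^{1,p}_{loc}(X,Y)$ from a Riemannian manifold $X$ into a complete metric space $Y$. He constructs a representative of $f$ and a Borel function $\rho_0\in\mathcal L^p_+(X)$ such that the pushforward is defined for the compactly supported normal $k$-currents $T$, $k\le p$, with
\begin{equation}\label{eq:weight}
 \int_X\rho_0^k\,d\|T\|+\int_X\rho_0^{k-1}\,d\|\partial T\|<\infty .
\end{equation}
We read $\rho_0^0$ as $\infty$ on $\{\rho_0=\infty\}$ and as $1$ elsewhere, and we omit the second term when $k=0$. The normal currents satisfying \eqref{eq:weight} form a chain complex $\bN_\star(\rho_0)$, and those with compact support form a subcomplex $\bN_{\star,c}(\rho_0)$.

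By a different method, Basso, Marti and Wenger \cite[Proposition 6.1]{BMW} pushed forward the fundamental class of a closed oriented Riemannian $n$-manifold under continuous $W^{1,n}$ maps. Both constructions use a Poincar\'e inequality to cut the domain into sets on which $f$ is Lipschitz. Ikonen points out that his construction also works on bounded uniform domains in doubling spaces with a Poincar\'e inequality \cite[Remark 3.2]{Iko}.

We remove all geometric assumptions on the domain. A Sobolev map then need not be Lipschitz on any set of positive measure, so a different definition of the pushforward is needed. We use graphs, in the spirit of the Cartesian currents of Giaquinta, Modica and Sou\v{c}ek \cite{GMS}. Unless stated otherwise, $X$, $Y$ and $Z$ are complete separable metric spaces. We write $\pi$ and $\pi_Y$ for the projections of $X\times Y$ onto $X$ and $Y$.

\begin{definition}\label{def:graph}
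Let $f\colon X\to Y$ be Borel and $T\in\bN_k(X)$. An \emph{$f$-graph of $T$} is a current $G\in\bN_k(X\times Y)$ such that $\pi_\sharp G=T$ and $\|G\|+\|\partial G\|$ is concentrated on $\gr(f)=\{(x,f(x))\colon x\in X\}$. The set of those $T\in\bN_k(X)$ that have an $f$-graph is denoted by $\bN_k(f)$.
\end{definition}

Our main result involves no reference measure.

\begin{theorem}\label{thm:main}
Let $f\colon X\to Y$ be a Borel map between complete separable metric spaces.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item A normal current $T$ has at most one $f$-graph $G$, and $G$ is integral if $T$ is. Thus $f_\star T\coloneqq(\pi_Y)_\sharp G$ defines a chain morphism
\[
 f_\star\colon(\bN_\star(f),\partial)\to(\bN_\star(Y),\partial)
\]
that takes integral currents to integral currents.

\item Let $k\ge1$ and $T\in\bN_k(X)$, and let $\rho$ be an upper gradient of $f$ with $\int_X\rho^k\,d\|T\|<\infty$. Then
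\begin{equation}\label{eq:criterion}
 T\in\bN_k(f)\quad\text{if and only if}\quad\partial T\in\bN_{k-1}(f).
\end{equation}
These conditions hold if $k=1$, if $\partial T=0$, or if $f|_{\spt\partial T}$ has some upper gradient in $\mathcal L^{k-1}(\|\partial T\|)$. Whenever they hold,
\begin{equation}\label{eq:mass}
 \|f_\star T\|(E)\le\int_{f^{-1}(E)}\rho^k\,d\|T\|\quad\text{for Borel $E\subset Y$.}
\end{equation}

\item Let $T\in\bN_k(f)$ and $\rho$ be as in \textup{(2)}. If $\|T\|$ is concentrated on the union of disjoint Borel sets $E_1,E_2,\dots$ on each of which $f$ is Lipschitz, then
\begin{equation}\label{eq:series}
 f_\star T=\sum_{i=1}^\infty(f|_{E_i})_\sharp(T\res E_i),
\end{equation}
with convergence in mass. Such sets always exist when $T$ is integral.
\end{enumerate}
\end{theorem}

In particular, $\bN_\star(\rho)\subset\bN_\star(f)$ for \emph{every} upper gradient $\rho$ of $f$. This gives the following extension of Ikonen's theorem.

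\begin{corollary}\label{cor:ae}
Let $X$ be a separable metric space, not necessarily complete, with a locally finite Borel measure $\mu$. Let $Y$ be any complete metric space, $1\le p<\infty$ and $f\in W^{1,p}_{loc}(X,Y;\mu)$.

For every Borel representative $(\widehat f,\widehat\rho)$ of $(f,|df|)$ there is a Borel function $\rho_0\in\mathcal L^p_+(\mu)$ such that
\[
 \widehat f_\star\colon(\bN_{\star,c}(\rho_0),\partial)\to(\bN_\star(Y),\partial)
\]
is a well-defined chain morphism preserving integrality. In dimensions $k\ge1$, it satisfies \eqref{eq:mass} with $\rho=\widehat\rho$ and the conclusions of Theorem \ref{thm:main}\,\textup{(3)}. If $X$ is complete and $|df|\in L^p(\mu)$, the same holds on all of $\bN_\star(\rho_0)$.
\end{corollary}

By \eqref{eq:series}, this pushforward agrees with that of \cite{Iko} on their common domain.

Theorem \ref{thm:main} goes beyond \cite{Iko} also on Riemannian manifolds, because it decouples the conditions on $T$ and $\partial T$. For example, the integral $k$-currents with a given nonzero boundary all violate \eqref{eq:weight} for some $\rho_0$ that vanishes almost everywhere. Hence \cite[Theorem 1.1]{Iko} gives no information about them. Suppose that the common boundary has an $f$-graph and that $f$ has an upper gradient in $\mathcal L^p$ with $p\ge k$. Then, by \eqref{eq:criterion}, these currents are pushed forward with the exception of a family of zero $p/k$-modulus.

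\subsection{The exceptional currents}
Condition \eqref{eq:weight} cannot be weakened on any space. For a positive lower semicontinuous weight, it describes exactly the domain of the pushforward of a single map.

\begin{theorem}\label{thm:sharp}
Let $\rho\colon X\to(0,\infty]$ be lower semicontinuous. Then there is a bounded continuous injection $f\colon X\to c_0$ with upper gradient $\rho$ such that
\[
 \bN_1(f)=\Big\{T\in\bN_1(X)\colon\int_X\rho\,d\|T\|<\infty\Big\}
 \quad\text{and}\quad
 \bN_k(f)=\bN_k(\rho)\ \text{ for $k\ge2$.}
\]
Moreover, equality holds in \eqref{eq:mass} for every $T\in\bN_k(f)$, $k\ge1$.
\end{theorem}

Every $\rho_0\in\mathcal L^p_+(\mu)$ has a positive lower semicontinuous majorant in $\mathcal L^p(\mu)$. So there is always a continuous Sobolev map that pushes forward none of the currents of dimension $k\ge2$ that violate \eqref{eq:weight}.

\subsection{Composition and quasiconformal maps}
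The uniqueness of graphs makes the pushforward functorial.

\begin{corollary}\label{cor:comp}
Let $f\colon X\to Y$ and $g\colon Y\to Z$ be Borel.
\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item If $\rho$ is an upper gradient of both $f$ and $g\circ f$, and $T\in\bN_k(\rho)$, then $f_\star T\in\bN_k(g)$ and $g_\star f_\star T=(g\circ f)_\star T$.
\item If $f$ is a homeomorphism, then $f_\star\colon\bN_\star(f)\to\bN_\star(f^{-1})$ is an isomorphism with inverse $(f^{-1})_\star$.
\end{enumerate}
\end{corollary}

For instance, let $T$ be a nonzero integral $n$-cycle on $X$, and let $f\colon X\to Y$ be a homeomorphism with an upper gradient in $\mathcal L^n(\|T\|)$. Then $Y$ carries a nonzero integral $n$-cycle, with no assumption on $f^{-1}$.

Following Fuglede \cite{Fug}, we call a Borel function $\eta\ge0$ \emph{admissible} for a family $\Sigma$ of currents on $(X,\mu)$ if $\int\eta\,d\|T\|\ge1$ for all $T\in\Sigma$. The modulus $\Mod_q\Sigma$ is the infimum of $\int\eta^q\,d\mu$ over admissible $\eta$. A modulus inequality for curves implies one for higher-dimensional currents, with the same constant.

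\begin{corollary}\label{cor:qc}
Let $X$ and $Y$ carry locally finite Borel measures $\mu$ and $\nu$ of full support, and let $Q>1$. Let $f\colon X\to Y$ be a homeomorphism with $\Mod_Q\Delta\le K\Mod_Qf(\Delta)$ for every curve family $\Delta$.

Suppose that $1\le k\le Q$ and that $\Sigma$ is a family of compactly supported normal $k$-currents whose boundaries lie in $\bN_{k-1}(f)$, for example a family of cycles. Then
\[
 \Mod_{Q/k}\big(\Sigma\setminus\bN_k(f)\big)=0
 \quad\text{and}\quad
 \Mod_{Q/k}\Sigma\le K\Mod_{Q/k}f_\star\big(\Sigma\cap\bN_k(f)\big).
\]
\end{corollary}

The action of such maps on cotangent modules was studied by Ikonen, Lu\v{c}i\'c and Pasqualetto \cite{ILP}.

\subsection{Quasiregular curves}
Ikonen used his pushforward to prove that $K$-quasiregular curves between Euclidean spaces are locally $(1/K)$-H\"older \cite[Theorem 1.5]{Iko}, answering a question of Onninen and Pankka \cite{OP}. The energy decay behind that result extends to metric domains.

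Let $n\ge2$, $T\in\bI_n(X)$ and $\mu=\|T\|$. Let $\omega$ be a constant-coefficient $n$-form of comass one on $\R^m$, and fix a Borel representative of $f\in W^{1,n}(X,\R^m;\mu)$. By slicing, Corollary \ref{cor:ae} applies to $T\res B(x,r)$ for every $x$ and almost every $r<\dist(x,\spt\partial T)$. Adapting \cite[Definition 6.5]{Iko}, we call $f$ a \emph{$K$-quasiregular $\omega$-curve on $T$} if
\begin{equation}\label{eq:qr}
 \int_{B(x,r)}|df|^n\,d\mu\le K\,f_\star\big(T\res B(x,r)\big)(\omega)
\end{equation}
for every $x$ and almost every such $r$. Let $\omega_n$ be the volume of the unit ball of $\R^n$.

\begin{theorem}\label{thm:qr}
Let $f$ be a $K$-quasiregular $\omega$-curve on $T$. Suppose that $0<R<\dist(x,\spt\partial T)$ and that $\mu(B(x,r))\le\Theta\omega_nr^n$ for $0<r\le R$. Then, with $\beta=K^{-1}\Theta^{-1/(n-1)}$,
\[
 \int_{B(x,s)}|df|^n\,d\mu\le e^{\beta}\Big(\frac sR\Big)^{n\beta}\int_{B(x,R)}|df|^n\,d\mu
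 \quad\text{for $0<s<R$.}
\]
\end{theorem}

The exponent is sharp for all $K\ge1$ and $\Theta>0$. To see this, let $X$ be the closed unit ball around the vertex of the cone over a round $(n-1)$-sphere of radius $\Theta^{1/(n-1)}$. The map $f(r,\theta)=r^\beta\theta\in\R^n$ satisfies $|df|^n=K\det df$, and its energy on the ball of radius $s$ around the vertex is a constant multiple of $s^{n\beta}$.

If $\mu$ is Ahlfors $n$-regular with upper constant $\Theta\omega_n$ and supports a $(1,n)$-Poincar\'e inequality, the usual Morrey--Campanato argument turns the decay into local $\beta$-H\"older continuity away from $\spt\partial T$. For $\Theta=1$ this is the exponent of \cite{Iko}.

\subsection{Further observations}
Three examples explain the form of Theorem \ref{thm:main}. Let $C\subset[0,1]$ be a Cantor set of positive length.

First, \eqref{eq:series} cannot serve as a definition for normal currents. Let $X=[0,1]\times C$, let $Y$ be the same set with the metric $|\cdot|^{1/2}$ on the second factor, and let $f$ be the identity. All curves in $X$ are horizontal, so $\rho=1$ is an upper gradient of $f$. The horizontal segments integrate to a normal $1$-current whose mass measure is area, but $f$ is not Lipschitz on any set of positive area.

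Second, finite mass cannot replace normality. The identity map of $C$ has upper gradient $0$, although $C$ carries a nonzero integer-rectifiable $1$-current.

Third, the upper gradient hypothesis is necessary. If $\gamma$ is a Lipschitz curve from $x$ to $y$ and the current $[\gamma]\in\bN_1(f)$ satisfies \eqref{eq:mass} for some Borel function $\rho$, then $\partial f_\star[\gamma]=\delta_{f(y)}-\delta_{f(x)}$. Hence $d(f(x),f(y))\le\bM(f_\star[\gamma])\le\int_\gamma\rho\,ds$.

We now describe the proof of \eqref{eq:criterion}. Lipschitz approximations of $f$ that are controlled on $T$ need not be controlled on $\partial T$, so the compactness theorem for normal currents does not apply to their graphs. We therefore build the graph one coordinate at a time. For a single real function, the graph is given by a formula involving the subgraph, as in the theory of $BV$ functions \cite[4.5.9]{Fed}. That formula is continuous under almost everywhere convergence, with no bound on gradients. The approximating functions come from a variant of the method of Cheeger \cite[Section 5]{Che} and Eriksson-Bique \cite{EB}.

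\subsection{Organization of the paper}
Section \ref{sec:prelim} fixes notation and lists the results that we quote. Section \ref{sec:borel} treats graphs of arbitrary Borel maps. Section \ref{sec:sobolev} constructs graphs of Sobolev maps and proves Theorem \ref{thm:main} and Corollary \ref{cor:ae}. Theorem \ref{thm:sharp} is proved in Section \ref{sec:sharp}, and the applications in Section \ref{sec:appl}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Lipschitz maps and measures}
Products carry the maximum metric, and in Sections \ref{sec:borel} and \ref{sec:sobolev} so does $\R^l$. The letter $\pi$ always denotes the projection onto the factor $X$. Balls are open. For a Lipschitz map $\varphi$, we write $\LIP(\varphi)$ for its Lipschitz constant and
\[
 \lip_a\varphi(x)=\lim_{r\to0}\LIP(\varphi|_{B(x,r)}).
\]

Borel maps are required to have separable image. Finite Borel measures on complete separable spaces are Radon, and bounded Lipschitz functions are dense in their $L^1$ spaces. A measure $\kappa$ concentrated on $\gr(f)$ satisfies $\kappa=(\id,f)_\sharp\pi_\sharp\kappa$.

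\subsection{Sobolev spaces}
Let $D\subset X$. A Borel function $\rho\colon X\to[0,\infty]$ is an \emph{upper gradient of $f$ on $D$} if
\[
 d\big(f(\gamma(0)),f(\gamma(1))\big)\le\int_\gamma\rho\,ds
\]
for every rectifiable curve $\gamma\colon[0,1]\to X$ whose endpoints lie in $D$. For $D=X$ this is the usual notion of an upper gradient.

Let $\mu$ be a locally finite Borel measure on a separable metric space $X$. We write $\mathcal L^p_+(\mu)$ for the $p$-integrable functions with values in $[0,\infty]$. The space $W^{1,p}_{loc}(X,Y;\mu)$ consists of the classes of essentially separably valued maps in $L^p_{loc}$ that have a representative $f_0$ with a locally $p$-integrable upper gradient. The space $W^{1,p}$ is defined likewise, and $|df|$ is the minimal $p$-weak upper gradient. We only need the following fact \cite[Chapters 5--7]{HKST}.
\begin{enumerate}[label=(S),leftmargin=*]
\item For every Borel representative $\widehat\rho\ge0$ of $|df|$, there is a Borel $\rho_1\in\mathcal L^p_+(\mu)$ such that $\widehat\rho+\varepsilon\rho_1$ is an upper gradient of $f_0$ for all $\varepsilon>0$.
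\end{enumerate}

\subsection{Ambrosio--Kirchheim currents}
A $k$-current is a multilinear functional $T(g,h)$ of a bounded Lipschitz function $g$ and a $k$-tuple $h$ of Lipschitz functions that satisfies the continuity, locality and finite mass axioms of \cite[Definition 3.1]{AK}. The mass measure $\|T\|$ is the least measure such that
\[
 |T(g,h)|\le\int|g|\,d\|T\|\quad\text{whenever $h$ has $1$-Lipschitz components,}
\]
and $\bM(T)=\|T\|(X)$. A current is \emph{normal} if its boundary has finite mass, and \emph{integral} if it is normal and integer rectifiable. The $0$-currents are the finite signed measures, and their boundary is zero.

Boundary and Lipschitz pushforward make sense for all multilinear functionals. They commute with each other and with pointwise limits. Convergence of currents means pointwise convergence. A current concentrated on a closed set is identified with a current on that set. We use the following facts.

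\begin{enumerate}[label=(C\arabic*),leftmargin=*]
\item A current extends to bounded Borel $g$. We have $T(g_j,h_j)\to T(g,h)$ if $g_j\to g$ in $L^1(\|T\|)$ and $h_j\to h$ pointwise with bounded Lipschitz constants. We have $T(g,h)=T(g,h')$ if $h-h'$ is constant $\|T\|$-almost everywhere on $\{g\neq0\}$ \cite[Theorem 3.5]{AK}. In particular, Lipschitz maps that agree $\|T\|$-almost everywhere give the same pushforward of $T$. Also, the boundary of a current satisfies all the axioms except possibly finiteness of mass.

\item \emph{Compactness} \cite[Theorem 5.2]{AK}. If the measures $\|T_j\|+\|\partial T_j\|$ are uniformly bounded and uniformly tight, then a subsequence of $(T_j)$ converges to a normal current.

\item \emph{Closure and boundary rectifiability} \cite[Theorems 8.5 and 8.6]{AK}. A normal current that is a limit of integral currents $T_j$ with $\sup_j(\bM(T_j)+\bM(\partial T_j))<\infty$ is integral. The boundary of an integral current is integral.

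\item \emph{Slicing} \cite[Theorems 5.6 and 5.7]{AK}. Let $T$ be normal and $x\in X$. For almost every $r$, the current $T\res B(x,r)$ is normal, and it is integral if $T$ is. For each nonnegative Borel $\eta\in\mathcal L^1(\|T\|)$ and almost every $r$, the slice $S_r=\partial(T\res B(x,r))-(\partial T)\res B(x,r)$ satisfies
\[
 \int\eta\,d\|S_r\|\le\frac{d}{dr}\int_{B(x,r)}\eta\,d\|T\|.
\]
\end{enumerate}

If $\varphi$ is Lipschitz and $T$ is a $k$-current with $k\ge1$, then
\begin{equation}\label{eq:lipmass}
 \|\varphi_\sharp T\|\le\varphi_\sharp\big((\lip_a\varphi)^k\|T\|\big).
\end{equation}
Indeed, given $\varepsilon>0$, separability allows us to partition $X$ into countably many Borel sets $E$ with $\LIP(\varphi|_E)\le\inf_E\lip_a\varphi+\varepsilon$. By (C1) and McShane extension, $\|\varphi_\sharp(T\res E)\|\le\LIP(\varphi|_E)^k\varphi_\sharp(\|T\|\res E)$. We sum over $E$ and let $\varepsilon\to0$.

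\subsection{Products with an interval}
Fix $R>0$. Let $\iota_t(x)=(x,t)$, and write $g_t=g\circ\iota_t$ for functions $g$ on $X\times[0,R]$. For $T\in\bN_k(X)$, put
\begin{equation}\label{eq:prism}
 PT(g,h)=\sum_{i=1}^{k+1}(-1)^{i+1}\int_0^RT\big(g_t\,\partial_th_{i,t},\,(h_{j,t})_{j\ne i}\big)\,dt .
\end{equation}
Then $PT\in\bN_{k+1}(X\times[0,R])$, this current is integral if $T$ is, and
\begin{equation}\label{eq:homotopy}
 \partial PT+P\partial T=(\iota_R)_\sharp T-(\iota_0)_\sharp T,
 \qquad
 \|PT\|\le(k+1)\,\|T\|\otimes dt .
\end{equation}
The mass bound is immediate from \eqref{eq:prism}. When $T$ has bounded support, the other assertions are the product construction of \cite[Section 10]{AK} and \cite[Section 2]{Wen}; for $k=0$ they are elementary. The general case follows from the mass bound, since by (C4) there are radii $r_j\to\infty$ for which $T\res B(x_0,r_j)$ and its boundary converge in mass to $T$ and $\partial T$.

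\section{Currents and Borel maps}\label{sec:borel}

The following properties are immediate from Definition \ref{def:graph}.
\begin{enumerate}[label=(G\arabic*),leftmargin=*]
\item If $G$ is an $f$-graph of $T$, then $\partial G$ is an $f$-graph of $\partial T$. A linear combination of $f$-graphs is an $f$-graph of the corresponding linear combination.
\item If $G$ is an $f$-graph of $T$ and $\varphi\colon Y\to Z$ is Lipschitz, then $(\id\times\varphi)_\sharp G$ is a $(\varphi\circ f)$-graph of $T$.
\item Every $0$-current $T$ has exactly one $f$-graph, the signed measure $(\id,f)_\sharp T$.
\end{enumerate}

\subsection{Real-valued functions}
Let $u\colon X\to[0,R]$ be Borel, and let $U=\{(x,t)\colon0\le t<u(x)\}$ be its subgraph. For $T\in\bN_k(X)$, define the multilinear functional
\begin{equation}\label{eq:Gamma}
 \Gamma_uT\coloneqq(\iota_0)_\sharp T+\partial\big((PT)\res U\big)+(P\partial T)\res U
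\end{equation}
on $X\times[0,R]$. It need not have finite mass.

\begin{lemma}\label{lem:scalar}
The functional $\Gamma_uT$ has the following properties.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item If $u$ is Lipschitz, then $\Gamma_uT=(\id,u)_\sharp T$.
\item If Borel functions $u_j\colon X\to[0,R]$ converge to $u$ almost everywhere for $\|T\|+\|\partial T\|$, then $\Gamma_{u_j}T\to\Gamma_uT$.
\item We have $\pi_\sharp\Gamma_uT=T$ and $\partial\Gamma_uT=\Gamma_u\partial T$.
\item If $\Gamma_uT$ has finite mass, then it is a current. If in addition $T$ is integral, then $\Gamma_uT$ is integer rectifiable.
\item Every $u$-graph of $T$ equals $\Gamma_uT$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\psi(x,t)=(x,\min\{t,u(x)\})$, and let $S$ be $T$ or $\partial T$. On $U$, the map $\psi$ is the identity. Off $U$, it agrees with $\psi'(x,t)=(x,u(x))$. For any Lipschitz tuple $h$, the composition $h\circ\psi'$ does not depend on $t$. By \eqref{eq:prism}, the functional $PS(\,\cdot\,,h\circ\psi')$ therefore vanishes on bounded Lipschitz functions, and hence on bounded Borel functions. Now (C1) gives
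\[
 \psi_\sharp PS=(PS)\res U+\psi'_\sharp\big((PS)\res U^c\big)=(PS)\res U .
\]
Apply $\psi_\sharp$ to the identity in \eqref{eq:homotopy}. Since $\psi\circ\iota_R=(\id,u)$ and $\psi\circ\iota_0=\iota_0$, we obtain (a).

(b) Let $U_j$ be the subgraph of $u_j$. For $S=T$ and $S=\partial T$, the mass bound in \eqref{eq:homotopy} yields
\[
 \bM\big((PS)\res U_j-(PS)\res U\big)\le(k+1)\int_X|u_j-u|\,d\|S\|\to0 .
\]

(c) For Lipschitz $u$ this follows from (a). In general, choose Lipschitz functions $u_j$ converging to $u$ as in (b), and pass to the limit.

(d) The first claim follows from the last assertion of (C1). If $T$ is integral, the first and last terms of \eqref{eq:Gamma} are integer rectifiable. The current $(PT)\res U$ is integer rectifiable as well, and by \eqref{eq:Gamma} its boundary has finite mass. By (C3), this boundary is integer rectifiable.

(e) Let $G$ be a $u$-graph of $T$. Choose Lipschitz functions $u_j\colon X\to[0,R]$ that converge to $u$ almost everywhere for $\pi_\sharp(\|G\|+\|\partial G\|)$. This measure dominates $\|T\|+\|\partial T\|$, so (a) and (b) give
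\[
 (\id,u_j)_\sharp T\to\Gamma_uT .
\]
Since $\|G\|+\|\partial G\|$ is concentrated on $\gr(u)$, the functions $u_j\circ\pi$ converge almost everywhere for this measure to the Lipschitz function $\tau(x,t)=t$. We apply (a) and (b) to the current $G$ on the space $X\times[0,R]$ and find
\[
 (\id,u_j\circ\pi)_\sharp G\to(\id,\tau)_\sharp G .
\]
Push both sides forward by $(x,t,s)\mapsto(x,s)$. The left side becomes $(\id,u_j)_\sharp\pi_\sharp G=(\id,u_j)_\sharp T$, and the right side becomes $G$. Hence $G=\Gamma_uT$.
\end{proof}

\subsection{Uniqueness and integrality}
General targets are reduced to cubes by the next lemma.

\begin{lemma}\label{lem:cubes}
There are a complete separable metric space $\widehat Y\supset Y$, numbers $R_m>0$ and $1$-Lipschitz maps
\[
 \Phi_m\colon Y\to[0,R_m]^m,\qquad\Psi_m\colon[0,R_m]^m\to\widehat Y
\]
such that $Q_m\coloneqq\Psi_m\circ\Phi_m$ converges pointwise to the inclusion $Y\to\widehat Y$.
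\end{lemma}

\begin{proof}
Embed $Y$ isometrically in $\ell^\infty$ and let $(y_i)$ be dense in $Y$. Put $R_m=m+\max_{i\le m}d(y_1,y_i)$ and
\[
 \Phi_m(y)=\big(\min\{d(y,y_i),R_m\}\big)_{i\le m},\qquad
 \Psi_m(s)=\min_{i\le m}\,(y_i+s_i\mathbf 1).
\]
Here $\mathbf 1=(1,1,\dots)$, and the last minimum is taken in each coordinate. Both maps are $1$-Lipschitz. Each coordinate of $y_i+d(y,y_i)\mathbf 1-y$ lies in $[0,2d(y,y_i)]$. Hence $\|Q_m(y)-y\|_\infty\le2\min_{i\le m}d(y,y_i)$ as soon as $m\ge d(y,y_1)$. Let $\widehat Y$ be the closure of the union of $Y$ and the images of the $\Psi_m$.
\end{proof}

\begin{proposition}\label{prop:unique}
Let $f\colon X\to Y$ be Borel. A current $T\in\bN_k(X)$ has at most one $f$-graph $G$. If $T$ is integral, so is $G$.
\end{proposition}

\begin{proof}
By (G3) we may assume that $k\ge1$.

Suppose first that $Y=[0,R]^m$ and $f=(u_1,\dots,u_m)$. We use induction on $m$; for $m=0$ we have $G=T$. Let $G'$ be the projection of $G$ to $X\times[0,R]^{m-1}$. By (G2), it is a $(u_1,\dots,u_{m-1})$-graph of $T$. So it is determined by $T$ and $f$, and it is integral if $T$ is. Moreover, $G$ is a $(u_m\circ\pi)$-graph of $G'$. Lemma \ref{lem:scalar}\,(e) gives $G=\Gamma_{u_m\circ\pi}G'$, and Lemma \ref{lem:scalar}\,(d) gives the integrality.

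For general $Y$, the currents
\[
 (\id\times Q_m)_\sharp G=(\id\times\Psi_m)_\sharp(\id\times\Phi_m)_\sharp G
\]
are determined by $T$ and $f$, and they are integral if $T$ is. This follows from (G2) and the first case. They converge to $G$ by (C1), which proves uniqueness. Their masses and boundary masses are at most those of $G$, so (C3) proves integrality.
\end{proof}

\subsection{Limits and Lipschitz pieces}

\begin{lemma}\label{lem:limit}
Let $\lambda$ and $\lambda'$ be finite Borel measures on $X$, and let $f_j,f\colon X\to Y$ be Borel maps with $f_j\to f$ almost everywhere for $\lambda+\lambda'$. Suppose that $T$ has $f_j$-graphs $G_j$ with $\pi_\sharp\|G_j\|\le\lambda$ and $\pi_\sharp\|\partial G_j\|\le\lambda'$. Then $T$ has an $f$-graph $G$, and $\pi_\sharp\|G\|\le\lambda$.
\end{lemma}

\begin{proof}
We have $\|G_j\|\le(\id,f_j)_\sharp\lambda$ and $\|\partial G_j\|\le(\id,f_j)_\sharp\lambda'$. The measures on the right converge weakly, so they are uniformly tight by Prokhorov's theorem. By (C2), a subsequence of $(G_j)$ converges to a normal current $G$, and $\pi_\sharp G=T$. If $h$ has $1$-Lipschitz components, then
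\[
 |G(g,h)|\le\lim_{j\to\infty}\int_X|g(x,f_j(x))|\,d\lambda=\int_X|g(x,f(x))|\,d\lambda .
\]
Thus $\|G\|\le(\id,f)_\sharp\lambda$. In the same way, $\|\partial G\|\le(\id,f)_\sharp\lambda'$.
\end{proof}

If $f|_E$ is Lipschitz, it extends to a Lipschitz map $\overline E\to Y$. This extension defines $(f|_E)_\sharp(T\res E)$.

\begin{proposition}\label{prop:series}
Let $k\ge1$, and let $G$ be an $f$-graph of $T\in\bN_k(X)$ with $\pi_\sharp\|G\|\ll\|T\|$. Then the conclusions of Theorem \ref{thm:main}\,\textup{(3)} hold.
\end{proposition}

\begin{proof}
Let $(E_i)$ be as in the theorem and put $G_i=G\res\pi^{-1}(E_i)$. By absolute continuity, $G=\sum_iG_i$ with convergence in mass. We have $\pi_\sharp G_i=T\res E_i$, and $\pi_Y=f|_{E_i}\circ\pi$ holds $\|G_i\|$-almost everywhere. By (C1), $(\pi_Y)_\sharp G_i=(f|_{E_i})_\sharp(T\res E_i)$. This proves \eqref{eq:series}.

Now let $T$ be integral. Then $G$ is integral by Proposition \ref{prop:unique}. So $\|G\|$ is concentrated on countably many sets $\alpha_i(A_i)$, where $A_i\subset\R^k$ is compact and $\alpha_i$ is bi-Lipschitz \cite[Lemma 4.1]{AK}. By inner regularity, we may assume that these sets lie in $\gr(f)$.

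We apply Kirchheim's decomposition and area formula \cite[Lemma 4 and Theorem 7]{Kir} to the Lipschitz map $\xi_i=\pi\circ\alpha_i$. They give countably many compact sets $A_{ij}\subset A_i$ on which $\xi_i$ is bi-Lipschitz and such that $\mathcal H^k(\xi_i(A_i\setminus\bigcup_jA_{ij}))=0$. On $\xi_i(A_{ij})$ we have
\[
 f=\pi_Y\circ\alpha_i\circ(\xi_i|_{A_{ij}})^{-1},
\]
so $f$ is Lipschitz there. Since $\|T\|\le\pi_\sharp\|G\|$ and $\|T\|\ll\mathcal H^k$, the sets $\xi_i(A_{ij})$ cover $\|T\|$-almost all of $X$. It remains to make them disjoint.
\end{proof}

\section{Currents and Sobolev maps}\label{sec:sobolev}

\subsection{Dominated approximation}
Approximation by infima of path integrals goes back to Cheeger \cite{Che}. The idea of replacing properness by a weight that penalizes leaving compact sets is due to Eriksson-Bique \cite{EB}. We need convergence for a measure with respect to which the upper gradient may fail to be integrable, so we give a complete proof.

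\begin{lemma}\label{lem:majorant}
Let $\mu$ be a finite Borel measure on $X$, let $k\ge1$, and let $\rho\colon X\to[1,\infty]$ be Borel with $\int\rho^k\,d\mu<\infty$. For every $\varepsilon>0$, there is $\sigma\ge\rho$ such that $\{\sigma\le t\}$ is compact for all $t<\infty$ and $\int\sigma^k\,d\mu\le\int\rho^k\,d\mu+\varepsilon$.
\end{lemma}

\begin{proof}
The Vitali--Carath\'eodory theorem \cite[Section 4.2]{HKST} gives a lower semicontinuous $\theta\ge\rho^k$ with $\int\theta\,d\mu\le\int\rho^k\,d\mu+\varepsilon/2$. Choose compact sets $C_1\subset C_2\subset\cdots$ with $\mu(X\setminus C_i)\le2^{-i-1}\varepsilon$, and define $\sigma^k=\theta+\sum_{i\ge1}\chi_{X\setminus C_i}$. The set $\{\sigma\le t\}$ is closed, and it is contained in $C_i$ when $i>t^k$.
\end{proof}

\begin{lemma}\label{lem:approx}
Let $\nu$ be a finite Borel measure concentrated on a Borel set $D\subset X$, and let $u\colon X\to[0,R]$ be Borel. Suppose that $\sigma\colon X\to[1,\infty]$ has compact sublevel sets and is an upper gradient of $u$ on $D$. Then there are Lipschitz functions $u_j\colon X\to[0,R]$ such that $\lip_au_j\le\sigma$ everywhere and $u_j\to u$ $\nu$-almost everywhere.
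\end{lemma}

\begin{proof}
Embed $X$ isometrically as a closed subset of a Banach space $\mathbb V$, and set $\sigma=\infty$ on $\mathbb V\setminus X$. The extension is lower semicontinuous. The functions
\[
 \sigma_n(x)=\min\Big\{n,\ \inf_{z\in\mathbb V}\big(\sigma(z)+n|x-z|\big)\Big\}
\]
are Lipschitz, take values in $[1,n]$, and increase to $\sigma$. Let $d_n(x,y)$ be the infimum of $\int_\gamma\sigma_n\,ds$ over the rectifiable curves in $\mathbb V$ from $x$ to $y$. The metrics $d_n$ increase with $n$, and
\begin{equation}\label{eq:dn}
 d_n(x,y)\le|x-y|\max_{[x,y]}\sigma_n .
\end{equation}

\emph{Step (1): We have $|u(x)-u(y)|\le\sup_nd_n(x,y)$ for $x,y\in D$.}

Suppose that $x\ne y$ and $\sup_nd_n(x,y)<L<\infty$. Choose curves $\gamma_n\colon[0,1]\to\mathbb V$ from $x$ to $y$, of constant speed $\ell_n$, with $\int_{\gamma_n}\sigma_n\,ds\le L$. Then $|x-y|\le\ell_n\le L$.

Let $n>t>1$. The curve $\gamma_n$ has length at most $L/t$ in $\{\sigma_n\ge t\}$, and each point of $\{\sigma_n<t\}$ is within $t/n$ of $\{\sigma\le t\}$. Hence all of $\gamma_n$ is within $2L/t+t/n$ of the compact set $\{x\}\cup\{\sigma\le t\}$. Taking first $t$ and then $n$ large, we see that the union of the images of all $\gamma_n$ is totally bounded.

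By the Arzel\`a--Ascoli theorem, along a subsequence we have $\ell_n\to\ell>0$, and $\gamma_n$ converges uniformly to an $\ell$-Lipschitz curve $\gamma$. For fixed $m$,
\[
 \ell\int_0^1\sigma_m(\gamma(s))\,ds=\lim_{n\to\infty}\ell_n\int_0^1\sigma_m(\gamma_n(s))\,ds\le L .
\]
Monotone convergence gives $\ell\int_0^1\sigma(\gamma(s))\,ds\le L$. So $\gamma(s)\in X$ for almost every $s$, and then for every $s$ because $X$ is closed. The upper gradient inequality gives $|u(x)-u(y)|\le\int_\gamma\sigma\,ds\le L$, as required.

\emph{Step (2): Definition of $u_j$.}

We may assume that $\nu\ne0$. By Lusin's theorem, there are nonempty compact sets $K_1\subset K_2\subset\dots\subset D$ whose union has full $\nu$-measure and such that each $u|_{K_j}$ is continuous. On $K_j\times K_j$, the continuous functions $(|u(x)-u(y)|-d_n(x,y))^+$ decrease to zero by Step (1). Dini's theorem gives $n=n(j)$ with
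\[
 |u(x)-u(y)|\le d_n(x,y)+1/j\quad\text{for $x,y\in K_j$.}
\]
Set
\[
 u_j(x)=\min\Big\{R,\ \min_{z\in K_j}\big(u(z)+d_n(z,x)\big)\Big\}.
\]
Then $u-1/j\le u_j\le u$ on $K_j$, so $u_j\to u$ $\nu$-almost everywhere. Also $|u_j(x)-u_j(y)|\le d_n(x,y)$. By \eqref{eq:dn} and the continuity of $\sigma_n$, the function $u_j$ is Lipschitz and $\lip_au_j\le\sigma_n\le\sigma$.
\end{proof}

\subsection{Construction of the graph}
The following statement is slightly stronger than Theorem \ref{thm:main}\,(2). The set $D$ allows us to change representatives.

\begin{theorem}\label{thm:exist}
Let $f\colon X\to Y$ be Borel, $k\ge1$ and $T\in\bN_k(X)$. Suppose that $\partial T$ has an $f$-graph $B$, and that $\|T\|+\pi_\sharp\|B\|$ is concentrated on a Borel set $D$. Let $\rho$ be an upper gradient of $f$ on $D$ with $\int\rho^k\,d\|T\|<\infty$. Then $T$ has an $f$-graph $G$, and
\begin{equation}\label{eq:graphmass}
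 \pi_\sharp\|G\|\le\max\{1,\rho\}^k\|T\|,\qquad\|f_\star T\|\le f_\sharp(\rho^k\|T\|).
\end{equation}
\end{theorem}

\begin{proof}
Fix $\varepsilon>0$, and let $\sigma$ be given by Lemma \ref{lem:majorant} for $\max\{1,\rho\}$ and $\|T\|$. The measures
\[
 \lambda=\sigma^k\|T\|\quad\text{and}\quad\nu=\lambda+\pi_\sharp\|B\|
\]
are finite and concentrated on $D$. Let $\mathcal A$ be the class of all Lipschitz maps $w\colon X\to\R^l$, with $l\ge0$ arbitrary, that satisfy $\lip_aw\le\sigma$. Since $\R^l$ has the maximum norm, $(w,w')\in\mathcal A$ whenever $w,w'\in\mathcal A$.

\emph{Step (1): If $\Phi=(\varphi_1,\dots,\varphi_m)\colon Y\to[0,R]^m$ is $1$-Lipschitz, then $T$ has a $(\Phi\circ f)$-graph $G_\Phi$ with $\pi_\sharp\|G_\Phi\|\le\lambda$.}

For $0\le i\le m$, put
\[
 F_i=(\varphi_1,\dots,\varphi_i)\circ f,\qquad B_i=\big(\id\times(\varphi_1,\dots,\varphi_i)\big)_\sharp B .
\]
By (G2), $B_i$ is the $F_i$-graph of $\partial T$, and $\pi_\sharp\|B_i\|\le\pi_\sharp\|B\|$. We show by induction on $i$ that $T$ has an $F_i$-graph $G_i$ such that
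\begin{equation}\label{eq:induction}
 \pi_\sharp\big\|(\id,w\circ\pi)_\sharp G_i\big\|\le\lambda\quad\text{for every $w\in\mathcal A$.}
\end{equation}
The case $l=0$ of \eqref{eq:induction} says that $\pi_\sharp\|G_i\|\le\lambda$.

For $i=0$ take $G_0=T$. Since $\lip_a(\id,w)\le\max\{1,\sigma\}=\sigma$, inequality \eqref{eq:induction} follows from \eqref{eq:lipmass}.

Suppose that $G_i$ has been constructed for some $i<m$. By (G1) and uniqueness, $\partial G_i=B_i$. Therefore
\begin{equation}\label{eq:dominated}
 \pi_\sharp(\|G_i\|+\|\partial G_i\|)\le\nu .
\end{equation}
The function $u=\varphi_{i+1}\circ f$ has $\sigma$ as an upper gradient on $D$. Let $u_j\in\mathcal A$ be its approximations from Lemma \ref{lem:approx} for the measure $\nu$. Define
\[
 G_{i+1}\coloneqq\Gamma_{u\circ\pi}G_i .
\]
By \eqref{eq:dominated} and Lemma \ref{lem:scalar}\,(a) and (b), we have $(\id,u_j\circ\pi)_\sharp G_i\to G_{i+1}$.

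Let $w\in\mathcal A$. Then
\[
 S_j\coloneqq(\id,u_j\circ\pi,w\circ\pi)_\sharp G_i\ \to\ S\coloneqq(\id,w\circ\pi)_\sharp G_{i+1}.
\]
The measure $\|S_j\|$ is concentrated on the graph of $(F_i,u_j,w)$. Applying \eqref{eq:induction} to $(u_j,w)\in\mathcal A$ gives $\pi_\sharp\|S_j\|\le\lambda$. So, if $h$ has $1$-Lipschitz components, dominated convergence yields
\begin{equation}\label{eq:key}
\begin{split}
 |S(g,h)|&\le\lim_{j\to\infty}\int_X\big|g\big(x,F_i(x),u_j(x),w(x)\big)\big|\,d\lambda\\
 &=\int_X\big|g\big(x,F_{i+1}(x),w(x)\big)\big|\,d\lambda .
\end{split}
\end{equation}
Taking $l=0$ shows that $G_{i+1}$ has finite mass. By Lemma \ref{lem:scalar}\,(d) it is a current, and by \eqref{eq:key} its mass is concentrated on $\gr(F_{i+1})$. For general $w$, inequality \eqref{eq:key} proves \eqref{eq:induction} for $i+1$.

It remains to identify the projection and the boundary of $G_{i+1}$. By Lemma \ref{lem:scalar}\,(c), $G_{i+1}$ projects to $G_i$, and hence to $T$. The current $B_{i+1}$ is a $(u\circ\pi)$-graph of $B_i$, so Lemma \ref{lem:scalar}\,(c) and (e) give
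\[
 \partial G_{i+1}=\Gamma_{u\circ\pi}B_i=B_{i+1}.
\]
Thus $G_{i+1}$ is normal and is an $F_{i+1}$-graph of $T$. This completes the induction, and we take $G_\Phi=G_m$.

\emph{Step (2): Existence of $G$.}

Use the maps of Lemma \ref{lem:cubes}. By Step (1) and (G2), the current $H_m=(\id\times\Psi_m)_\sharp G_{\Phi_m}$ is a $(Q_m\circ f)$-graph of $T$ with $\pi_\sharp\|H_m\|\le\lambda$. By uniqueness, $\partial H_m=(\id\times Q_m)_\sharp B$, so $\pi_\sharp\|\partial H_m\|\le\pi_\sharp\|B\|$. Since $Q_m\circ f\to f$ pointwise, Lemma \ref{lem:limit} gives an $f$-graph $G$ of $T$ in $X\times\widehat Y$ with $\pi_\sharp\|G\|\le\lambda$. It is concentrated on the closed subset $X\times Y$.

\emph{Step (3): The mass bounds.}

By uniqueness, $G$ does not depend on $\varepsilon$. For every Borel set $E\subset X$, we have
\[
 \pi_\sharp\|G\|(E)\le\lambda(E)\le\int_E\max\{1,\rho\}^k\,d\|T\|+\varepsilon .
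\]
This proves the first inequality in \eqref{eq:graphmass}. It follows that
\[
 \|f_\star T\|\le(\pi_Y)_\sharp\|G\|=f_\sharp\pi_\sharp\|G\|\le f_\sharp\big(\max\{1,\rho\}^k\|T\|\big).
\]
Now multiply the metric of $Y$ by $a>0$. This does not change $G$ or $f_\star T$ as functionals. It replaces $\rho$ by $a\rho$ and $\|f_\star T\|$ by $a^k\|f_\star T\|$. In the original metric, we obtain
\[
 \|f_\star T\|\le f_\sharp\big(\max\{a^{-1},\rho\}^k\|T\|\big).
\]
Letting $a\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part (1) follows from Proposition \ref{prop:unique} and (G1).

In \eqref{eq:criterion}, the forward implication is (G1). The reverse implication and \eqref{eq:mass} follow from Theorem \ref{thm:exist} with $D=X$. The zero current has a graph, and so does every $0$-current by (G3). If $k\ge2$ and $f|_{\spt\partial T}$ has an upper gradient in $\mathcal L^{k-1}(\|\partial T\|)$, we apply Theorem \ref{thm:exist} with $B=0$ to the cycle $\partial T$ on the space $\spt\partial T$. The resulting graph is also an $f$-graph in $X\times Y$. This proves (2).

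Part (3) follows from \eqref{eq:graphmass} and Proposition \ref{prop:series}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ae}]
Take $f_0$ and $\rho_1$ as in (S), and a Borel set $D$ of full measure on which $\widehat f=f_0$. Then $\widehat\rho+\varepsilon\rho_1$ is an upper gradient of $\widehat f$ on $D$ for every $\varepsilon>0$. We now replace $Y$ by the closure of the image of $\widehat f$, which is separable.

Cover $X$ by open sets $U_1,U_2,\dots$ on which $\widehat\rho$ is $p$-integrable. Choose $c_i>0$ so small that $\zeta=\sum_ic_i\chi_{U_i}$ is finite and $\zeta\widehat\rho\in\mathcal L^p(\mu)$. The function $\zeta$ has a positive lower bound on each compact set. If $|df|\in L^p(\mu)$, take $\zeta=1$ instead. Set
\begin{equation}\label{eq:rho0}
 \rho_0=\zeta\widehat\rho+\rho_1+\infty\cdot\chi_{X\setminus D}.
\end{equation}

Let $T\in\bN_{k,c}(\rho_0)$, or $T\in\bN_k(\rho_0)$ under the additional hypotheses. Then $\|T\|+\|\partial T\|$ is concentrated on $D$, and $T\in\bN_k(\widehat\rho+\varepsilon\rho_1)$. We work on any complete subset of $X$ containing $\spt T$. By uniqueness of graphs, the choice does not matter.

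For $k=0$ we use (G3), so let $k\ge1$. The cycle $\partial T$ has an $\widehat f$-graph $B$ with $\pi_\sharp\|B\|\ll\|\partial T\|$. This follows from (G3) if $k=1$ and from Theorem \ref{thm:exist} if $k\ge2$. So Theorem \ref{thm:exist} applies to $T$, and
\[
 \|\widehat f_\star T\|\le\widehat f_\sharp\big((\widehat\rho+\varepsilon\rho_1)^k\|T\|\big).
\]
Let $\varepsilon\to0$. The remaining claims follow from (G1) and Propositions \ref{prop:unique} and \ref{prop:series}.
\end{proof}

\section{Sharpness of the exceptional collection}\label{sec:sharp}

For an $l$-current $S$ and a Lipschitz $l$-tuple $h$, let $S_h$ be the signed measure $E\mapsto S(\chi_E,h)$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
\emph{Step (1): Construction of $f$.}

Fix a countable dense set $X_0\subset X$. Let $\mathcal F$ be the countable family of finite minima of functions $c+d(\cdot,x)$ with $c\in\mathbb Q$ and $x\in X_0$. Every $1$-Lipschitz function is a pointwise limit of members of $\mathcal F$.

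Call a triple $(x,r,q)$ \emph{good} if $x\in X_0$, the numbers $r$ and $q$ are positive and rational, and $\rho>q$ on $B(x,2r)$. By lower semicontinuity,
\begin{equation}\label{eq:sup}
 \rho=\sup\big\{q\chi_{B(x,r)}\colon(x,r,q)\text{ is good}\big\}.
\end{equation}
Enumerate all quadruples $(x_i,r_i,q_i,h_i)$ that consist of a good triple and a member of $\mathcal F$. Put $\delta_i=\min\{r_i,2^{-i}/q_i\}$ and
\[
 a_i=q_i\min\big\{\delta_i,(2r_i-d(\cdot,x_i))^+\big\},\qquad
 b_i=\min\big\{a_i,\ q_i\dist(h_i,2\delta_i\mathbb Z)\big\}.
\]
Since $0\le b_i\le a_i\le2^{-i}$, the map $f=(a_1,b_1,a_2,b_2,\dots)\colon X\to c_0$ is bounded and continuous. Since $\rho>0$, the functions $a_i$ separate points, so $f$ is injective.

Both $a_i$ and $b_i$ are $q_i$-Lipschitz and vanish outside $B(x_i,2r_i)$. Hence they have $q_i\chi_{B(x_i,2r_i)}\le\rho$ as an upper gradient. It follows that $\rho$ is an upper gradient of $f$.

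\emph{Step (2): If $l\ge1$ and $S\in\bN_l(f)$, then $\|f_\star S\|\ge f_\sharp(\rho^l\|S\|)$.}

By the Lusin--Suslin theorem, $f$ maps Borel sets to Borel sets. So $\lambda(E)=\|f_\star S\|(f(E))$ defines a finite Borel measure on $X$, and $f_\sharp\lambda\le\|f_\star S\|$.

Fix a good triple $(x,r,q)$ and $h\in\mathcal F^l$. Let $b$ be the corresponding $l$-tuple of the functions $b_i$. Let $y$ be the tuple of coordinate functionals on $c_0$ with $y\circ f=b$. On $B(x,r)$, each component of $b$ equals $q\dist(h_i,2\delta_i\mathbb Z)$. Thus the ball splits into countably many Borel sets on which every component has the form $\pm qh_i+\text{const}$. By (C1), $|S_b|=q^l|S_h|$ on $B(x,r)$.

Let $G$ be the $f$-graph of $S$. On $\gr(f)$ we have $y\circ\pi_Y=b\circ\pi$ and $\chi_{f(E)}\circ\pi_Y=\chi_E\circ\pi$. Applying (C1) to $G$ gives
\begin{equation}\label{eq:consistent}
 f_\star S(\chi_{f(E)},y)=S(\chi_E,b)\quad\text{for Borel $E\subset X$.}
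\end{equation}
The components of $y$ are $1$-Lipschitz, so $\lambda\ge|S_b|=q^l|S_h|$ on $B(x,r)$. This holds for every $h\in\mathcal F^l$. By the continuity axiom and the minimality of mass, $\lambda\ge q^l\|S\|$ on $B(x,r)$. Now \eqref{eq:sup} gives $\lambda\ge\rho^l\|S\|$.

\emph{Step (3): Conclusion.}

Let $k\ge1$ and $T\in\bN_k(f)$. Step (2) gives $\int\rho^k\,d\|T\|\le\bM(f_\star T)<\infty$. If $k\ge2$, it also gives $\int\rho^{k-1}\,d\|\partial T\|\le\bM(f_\star\partial T)<\infty$. The opposite inclusions and the opposite mass inequality follow from Theorem \ref{thm:main}.
\end{proof}

The definition of $f_\star$ entered Step (2) only through \eqref{eq:consistent}, in which all test functions $y\circ f$ are Lipschitz. So the obstruction applies to every notion of pushforward that satisfies this identity.

\section{Quasiconformal maps and quasiregular curves}\label{sec:appl}

\subsection{Composition and modulus}

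\begin{proof}[Proof of Corollary \ref{cor:comp}]
(1) The function $\rho$ is an upper gradient of $(f,g\circ f)\colon X\to Y\times Z$. So $T$ has an $(f,g\circ f)$-graph $H$ in $X\times Y\times Z$. By (G2), the projections of $H$ to $Y$ and to $Z$ are $f_\star T$ and $(g\circ f)_\star T$. The projection of $H$ to $Y\times Z$ is concentrated on $\gr(g)$, and so is its boundary. It is therefore the $g$-graph of $f_\star T$, and the claim follows.

(2) The isometry $(x,y)\mapsto(y,x)$ takes the $f$-graph of $T$ to an $f^{-1}$-graph of $f_\star T$, whose projection to $X$ is $T$. The same holds with $f$ and $f^{-1}$ exchanged.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:qc}]
Let $J_f$ be the density with respect to $\mu$ of the absolutely continuous part of $E\mapsto\nu(f(E))$. By a theorem of Williams \cite[Theorem 1.1]{Wil}, the hypothesis implies that $f$ has a locally $Q$-integrable upper gradient and that $|df|^Q\le KJ_f$ almost everywhere. Fix a Borel representative $\widehat\rho$ of $|df|$, and define $\rho_0$ by \eqref{eq:rho0} with $p=Q$ and $D=X$.

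Suppose that $T\in\Sigma$ and $\int\rho_0^k\,d\|T\|<\infty$. Theorem \ref{thm:main}, applied to $\widehat\rho+\varepsilon\rho_1$ with $\varepsilon\to0$, gives $T\in\bN_k(f)$ and $\|f_\star T\|\le f_\sharp(\widehat\rho^k\|T\|)$. Hence $\varepsilon\rho_0^k$ is admissible for $\Sigma\setminus\bN_k(f)$ for every $\varepsilon>0$, which proves the first claim.

If $\eta$ is admissible for $f_\star(\Sigma\cap\bN_k(f))$, then $(\eta\circ f)\widehat\rho^k+\varepsilon\rho_0^k$ is admissible for $\Sigma$. Letting $\varepsilon\to0$, we obtain
\[
 \Mod_{Q/k}\Sigma\le\int_X(\eta\circ f)^{Q/k}\widehat\rho^{\,Q}\,d\mu\le K\int_Y\eta^{Q/k}\,d\nu .\qedhere
\]
\end{proof}

\subsection{Energy decay}
As in \cite[Section 6]{Iko}, we combine Morrey's argument with Almgren's isoperimetric inequality \cite[Theorem 10]{Alm}. The latter says that a compactly supported integral $(n-1)$-cycle $W$ in Euclidean space $\R^m$ bounds an integral current of mass at most $A\,\bM(W)^{n/(n-1)}$, where
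\[
 A=n^{-\frac n{n-1}}\omega_n^{-\frac1{n-1}} .
\]
Since $\omega$ is exact and has comass one, it follows that
\begin{equation}\label{eq:iso}
 |S(\omega)|\le A\,\bM(\partial S)^{\frac n{n-1}}
\end{equation}
for compactly supported $S\in\bI_n(\R^m)$. Pushing forward by the nearest-point projections onto large balls extends \eqref{eq:iso} to all $S\in\bI_n(\R^m)$.

\begin{proof}[Proof of Theorem \ref{thm:qr}]
Let $\widehat\rho$ and $\rho_0$ be as in Corollary \ref{cor:ae}, and put
\[
 T_r=T\res B(x,r),\qquad H(r)=\int_{B(x,r)}\widehat\rho^{\,n}\,d\mu,\qquad V(r)=\mu(B(x,r)).
\]
By (C4) with $\eta=\rho_0^n$, the current $T_r$ is integral and belongs to $\bN_n(\rho_0)$ for almost every $r<R$. We use \eqref{eq:qr}, then \eqref{eq:iso}, and then the mass bound for $\partial f_\star T_r=f_\star\partial T_r$. Together with H\"older's inequality and (C4), this gives
\begin{align*}
 H(r)&\le KA\Big(\int\widehat\rho^{\,n-1}\,d\|\partial T_r\|\Big)^{\frac n{n-1}}
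 \le KA\,\bM(\partial T_r)^{\frac1{n-1}}\int\widehat\rho^{\,n}\,d\|\partial T_r\|\\
 &\le KA\,V'(r)^{\frac1{n-1}}H'(r)
\end{align*}
for almost every $r<R$.

We may assume that $H(s)>0$. Then $V'>0$ almost everywhere on $(s,R)$. Since $H$ is nondecreasing,
\begin{equation}\label{eq:logH}
 \log\frac{H(R)}{H(s)}\ge\int_s^R\frac{H'}{H}\,dr\ge\frac{I}{KA},
 \qquad\text{where }I=\int_s^RV'(r)^{-\frac1{n-1}}\,dr .
\end{equation}
Let $L=\log(R/s)$. Integration by parts and the volume bound give
\[
 \int_s^R\frac{V'(r)}{r^n}\,dr\le\frac{V(R)}{R^n}+n\int_s^R\frac{V(r)}{r^{n+1}}\,dr\le\Theta\omega_n(1+nL).
\]
We apply H\"older's inequality to $r^{-1}=(V'r^{-n})^{1/n}(V')^{-1/n}$ and find $L^n\le\Theta\omega_n(1+nL)I^{n-1}$. Therefore
\[
 I\ge(n\Theta\omega_n)^{-\frac1{n-1}}L\Big(1+\frac1{nL}\Big)^{-\frac1{n-1}}
 \ge(n\Theta\omega_n)^{-\frac1{n-1}}\Big(L-\frac1n\Big).
\]
Since $A^{-1}(n\omega_n)^{-1/(n-1)}=n$, inequality \eqref{eq:logH} becomes $\log(H(R)/H(s))\ge n\beta L-\beta$. This is the claim.
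\end{proof}

\end{document}
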